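\documentclass[12pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def \bQ {\mathbb Q}
\def \bR {\mathbb R}
\def \bZ {\mathbb Z}
\def \cG {\mathcal G}
\def \rd {\mathrm d}
\def \ba {\mathbf a}
\def \bm {\mathbf m}
\def \bx {\mathbf x}
\def \by {\mathbf y}
\def \bzero {{\boldsymbol 0}}
\def \balp {{\boldsymbol \alpha}}
\def \bgam {{\boldsymbol \gamma}}
\def \blam {{\boldsymbol \lambda}}
\def \brho {{\boldsymbol \rho}}
\def \bome {{\boldsymbol \omega}}
\def \vol {\mathrm{vol}}
\def \le {\leqslant}
\def \ge {\geqslant}

\begin{document}

\title{Smooth discrepancy via a packing argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

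\begin{abstract}
Chow and Technau bounded the smooth discrepancy of the Kronecker sequence
$(n\balp \bmod 1)$ in terms of the multiplicative diophantine type of
$\balp$. We give a short proof of their theorem, and of its extension to
unimodular lattices. After Poisson summation, one packing by congruent boxes
compares the error term with an elementary integral. The argument treats test
boxes of all sizes at once. It also removes the doubling hypothesis and gives
an explicit constant, independent of $\balp$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multiplicative approximation and discrepancy}

Write $\|x\|$ for the distance from $x \in \bR$ to the nearest integer. The
\emph{height} of a real vector $\bx$, of any length, is
\[
H(\bx) = \prod_i \max\{1, |x_i|\}.
\]
For $\balp \in \bR^d$, a basic question is how small
$H(\bm)\|\bm \cdot \balp\|$ can be when $\bm$ is a non-zero integer vector.
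If $d = 1$, then it stays away from zero precisely for the badly approximable
numbers. If $d \ge 2$, then the dual form of Littlewood's conjecture predicts
that it never does, see \cite{CSD1955}.

The same quantity influences how evenly the \emph{Kronecker sequence}
$(n\balp \bmod 1)$ fills the torus. Beck \cite{Bec1994} exploited this to show
that, for $\varepsilon > 0$ and almost all $\balp$, the first $N$ terms have
discrepancy $O((\log N)^d (\log \log N)^{1+\varepsilon})$ with respect to
axis-parallel boxes. No diophantine hypothesis can make this discrepancy
bounded, by a theorem of van Aardenne-Ehrenfest \cite{Aar1945}. Chow and
Technau \cite{CT2024} discovered that the link between approximation and
distribution becomes exact once the points are counted with smooth weights.
Our aim is to give a simple proof of their result.

\subsection{Smooth discrepancy}

Let $d \ge 1$ and $k = d+1$. Let $\bome = (\omega_1, \ldots, \omega_k)$ be a
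tuple of continuous, compactly supported functions on $\bR$. To a length
$N > 0$, a centre $\bgam \in \bR^d$ and radii $\brho \in (0,1/2)^d$, we attach
the smoothed test box
\begin{equation}
\label{def g}
g(\by) = \omega_k \left( \frac{y_k}{N} \right)
\prod_{i \le d} \omega_i \left( \frac{y_i - \gamma_i}{\rho_i} \right)
\qquad (\by \in \bR^k).
\end{equation}
The \emph{smooth discrepancy} of the Kronecker sequence is
\[
D_\bome(\balp; N) = \sup_{\bgam, \brho} \,
\Biggl| \sum_{(\ba, n) \in \bZ^d \times \bZ} g(\ba + n \balp, n)
- \int_{\bR^k} g(\by) \, \rd \by \Biggr|.
\]
Our Fourier transform is
$\widehat f(\bx) = \int f(\by) e^{-2 \pi \mathrm i \bx \cdot \by} \, \rd \by$.
The class $\cG_{k,\ell}$ of \cite{CT2024} comprises those $\bome$ for which
every $\omega_i$ is a non-negative $C^\ell$ function, supported in $[-2,2]$,
with $\widehat \omega_i \ge 0$ and $\widehat \omega_i(0) > 0$.

\subsection{The local-to-global principle of Chow and Technau}

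Throughout, the function $\phi: [1,\infty) \to [1,\infty)$ is non-decreasing.
For $N \ge \phi(1)$, let $L = L(N) \ge 1$ be the solution to
\begin{equation}
\label{def L}
L \phi(L) = N.
\end{equation}
As in \cite{CT2024}, the notation presupposes that there is a solution.
Remark \ref{jumps} covers any values of $N$ that are skipped because $\phi$
jumps. The diophantine hypothesis is that
\begin{equation}
\label{dio}
H(\bm) \| \bm \cdot \balp \| > \frac1{\phi(H(\bm))}
\qquad (\bzero \ne \bm \in \bZ^d).
\end{equation}

\begin{thm}[Chow--Technau {\cite[Theorem 1.7]{CT2024}}]
\label{thm CT}
Let $\balp \in \bR^d$ obey \eqref{dio}, and let $\bome \in \cG_{k,\ell}$.
Assume that
\begin{equation}
\label{doubling}
\xi := \limsup_{x \to \infty} \frac{\phi(2x)}{\phi(x)} < \infty,
\qquad
\ell > 2 + 2 \frac{\log \xi}{\log 2}.
\end{equation}
Then $D_\bome(\balp; N) \ll \phi(L(N))$ for $N \ge \phi(1)$.
\end{thm}

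Together with a matching lower bound \cite[Theorem 1.8]{CT2024}, this recasts
Littlewood's conjecture as the assertion that $D_\bome(\balp; N)$ is unbounded
for every $\balp \in \bR^2$.

Since $\xi \ge 1$, the condition \eqref{doubling} forces $\ell \ge 3$, and
that is all that we will use of it. If the $\omega_i$ are compactly supported
$C^3$ functions, then three integrations by parts show that
\begin{equation}
\label{def K}
K(\bome) := \prod_{i \le k} \, \sup_{t \in \bR} \,
(1+|t|)^3 |\widehat \omega_i(t)|
\end{equation}
is finite. Theorem \ref{thm CT} is therefore contained in the following
result.

\begin{thm}
\label{thm main}
Let $\balp \in \bR^d$ obey \eqref{dio}, and let $\omega_1, \ldots, \omega_k$
be compactly supported $C^3$ functions. Then
\[
D_\bome(\balp; N) \le 4^k K(\bome) \, \phi(L(N)) \qquad (N \ge \phi(1)).
\]
\end{thm}

The doubling condition $\xi < \infty$ restricts $\phi$ to polynomial growth.
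Without it, there is a suitable $\phi$ whenever
$1, \alpha_1, \ldots, \alpha_d$ are linearly independent over $\bQ$.

\subsection{Unimodular lattices}

Like Chow and Technau, we work with an arbitrary lattice
$\Lambda \subset \bR^k$ of covolume one. Its dual $\Lambda^*$ consists of the
vectors whose inner product with every point of $\Lambda$ is an integer. We
write these as $(\blam, \lambda_k)$, where $\blam \in \bR^d$. With $g$ as in
\eqref{def g}, put
\[
D_\bome(\Lambda; N) = \sup_{\bgam, \brho} \,
\Biggl| \sum_{\by \in \Lambda} g(\by) - \int_{\bR^k} g(\by) \, \rd \by \Biggr|.
\]
The next statement contains \cite[Theorem 1.13]{CT2024}, which again assumes
\eqref{doubling}.

\begin{thm}
\label{thm lattice}
Let $\Lambda \subset \bR^k$ be a lattice of covolume one such that
\begin{equation}
\label{dio lattice}
H(\blam) |\lambda_k| > \frac1{\phi(H(\blam))}
\qquad (\bzero \ne (\blam, \lambda_k) \in \Lambda^*),
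\end{equation}
and let $\omega_1, \ldots, \omega_k$ be compactly supported $C^3$ functions.
Then
\[
D_\bome(\Lambda; N) \le 4^k K(\bome) \, \phi(L(N)) \qquad (N \ge \phi(1)).
\]
\end{thm}

\subsubsection{Deduction of Theorem \ref{thm main}}

Take
\[
\Lambda = \{ (\ba + n \balp, n) : (\ba, n) \in \bZ^k \},
\qquad
\Lambda^* = \{ (\bm, b - \bm \cdot \balp) : (\bm, b) \in \bZ^k \},
\]
so that $D_\bome(\balp; N) = D_\bome(\Lambda; N)$. For $\bm \ne \bzero$, the
inequality \eqref{dio lattice} follows from \eqref{dio}. For $\bm = \bzero$ it
reads $|b| > 1/\phi(1)$, where $b \ne 0$. This holds because \eqref{dio} gives
$1/\phi(1) < \|\alpha_1\| < 1$. Hence Theorem \ref{thm lattice} applies.

\subsection{The method and its antecedents}

The proof in \cite{CT2024}, which is the only earlier one known to us, has two
halves. Test boxes with $\rho_1 \cdots \rho_d N \le \phi(L(N))$ are enlarged
and covered by Bohr sets. These are counted using successive minima, Mahler's
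transference theorem and Blichfeldt's bound. Larger test boxes are treated by
Poisson summation, a dyadic decomposition in $k$ parameters, and a gap
principle within each piece. The condition \eqref{doubling} is then needed to
sum over the pieces.

We keep the passage to lattices and the use of Poisson summation, and replace
the rest by Lemma \ref{packing} and the inequality \eqref{height}. Two of our
ingredients come from the theory of lattice cubature, which goes back to
Korobov, Bakhvalov \cite{Bak1959}, Hlawka \cite{Hla1962} and Frolov
\cite{Fro1976}. The first is to measure a lattice by its \emph{Zaremba index},
the least height of a non-zero dual vector. Dick, Pillichshammer, Suzuki,
Ullrich and Yoshiki \cite[Lemma 16]{DPSUY} bounded this index for Kronecker
lattices, and \eqref{height} is a variant of their estimate. The second is
that a box whose sides are at least $1$, and whose volume is below the index,
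holds at most one dual vector.

In that theory, these facts are used to count dual vectors in dyadic boxes,
see \cite[Lemma 13]{DPSUY}. Temlyakov \cite{Tem2017} bounded the smooth fixed
volume discrepancy of Fibonacci and Frolov points in this way, and such counts
would also lead to Lemma \ref{packing} with a different constant. We need no
counting and no decomposition. We use instead the familiar comparison of a sum
over a packing with an integral. Our observation is that one of the three
powers of Fourier decay pays for the volume of the packing box, whatever the
size of the test box, and the other two make the integral converge.

\subsection*{Organisation}

The packing inequality is in \S \ref{PackingSection}, and Theorem
\ref{thm lattice} is derived from it in \S \ref{ProofSection}. The only
result that we quote in these sections is the Poisson summation formula. Two
by-products appear in \S \ref{RemarksSection}.

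\section{A packing inequality}
\label{PackingSection}

\begin{lem}
\label{packing}
Let $L \ge 1$, and let $\Gamma \subset \bR^k$ be a lattice whose non-zero
points all have height greater than $L$. If
$\rho_1, \ldots, \rho_k \in (0,1]$, then
\[
\sum_{\bzero \ne \bx \in \Gamma} \, \prod_{i \le k}
\frac{\rho_i}{(1 + \rho_i |x_i|)^3} \le \frac{4^k}{L}.
\]
\end{lem}

\begin{proof}
Put $v = \rho_1 \cdots \rho_k$ and
$P(\bx) = \prod_{i \le k} (1 + \rho_i |x_i|)$. By the intermediate value
theorem, there is a box
\[
Q = [0, s_1] \times \cdots \times [0, s_k],
\qquad 1 \le s_i \le 1/\rho_i,
\qquad \vol(Q) = \min\{ L, 1/v \}.
\]
The difference of two points of $Q$ has height at most
$s_1 \cdots s_k \le L$. The translates $\bx + Q$, for $\bx \in \Gamma$, are
therefore disjoint.

Let $\bzero \ne \bx \in \Gamma$. We have $P(\bx) \ge 1$ and
$P(\bx) \ge v H(\bx) > vL$, so $L / P(\bx) \le \vol(Q)$. If
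$\by \in \bx + Q$, then $\max\{1, \rho_i |y_i|\} \le 1 + \rho_i |x_i|$ for
each $i$, because $\rho_i s_i \le 1$. Thus
\[
\frac{L}{P(\bx)^3} \le \frac{\vol(Q)}{P(\bx)^2}
\le \int_{\bx + Q} \frac{\rd \by}{H(\rho_1 y_1, \ldots, \rho_k y_k)^2}.
\]
Summing over the disjoint translates gives
\[
\sum_{\bzero \ne \bx \in \Gamma} \frac{L}{P(\bx)^3}
\le \prod_{i \le k} \int_\bR \frac{\rd y}{\max\{1, \rho_i |y|\}^2}
= \frac{4^k}{v},
\]
and we multiply by $v/L$.
\end{proof}

\section{Proof of Theorem \ref{thm lattice}}
\label{ProofSection}

Write $L = L(N)$, and stretch the dual lattice in its last coordinate:
\begin{equation}
\label{def Gamma}
\Gamma = \{ \bx = (\blam, N \lambda_k) : (\blam, \lambda_k) \in \Lambda^* \}.
\end{equation}
Then
\begin{equation}
\label{height}
H(\bx) > L \qquad (\bzero \ne \bx \in \Gamma).
\end{equation}
Indeed, this is clear if $H(\blam) > L$, and otherwise \eqref{dio lattice} and
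\eqref{def L} give
\[
H(\bx) \ge N H(\blam) |\lambda_k| > \frac{N}{\phi(H(\blam))}
\ge \frac{N}{\phi(L)} = L.
\]

Let $g$ be as in \eqref{def g}, and put $\rho_k = 1$. For
$\bx = (\blam, N \lambda_k)$, a change of variables and \eqref{def K} yield
\begin{equation}
\label{transform}
|\widehat g(\blam, \lambda_k)|
= N \prod_{i \le k} \rho_i |\widehat \omega_i(\rho_i x_i)|
\le K(\bome) N \prod_{i \le k} \frac{\rho_i}{(1 + \rho_i |x_i|)^3}.
\end{equation}
By Lemma \ref{packing}, the sum of \eqref{transform} over
$\Lambda^* \setminus \{ \bzero \}$ is at most $4^k K(\bome) N / L$. In
particular, the Fourier series of the continuous function
$\sum_{\by \in \Lambda} g(\, \cdot + \by)$ converges absolutely, so Poisson
summation is valid. As $\widehat g(\bzero) = \int g$, we obtain
\[
\Biggl| \sum_{\by \in \Lambda} g(\by) - \int_{\bR^k} g(\by) \, \rd \by \Biggr|
= \Biggl| \sum_{\bzero \ne (\blam, \lambda_k) \in \Lambda^*}
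\widehat g(\blam, \lambda_k) \Biggr|
\le 4^k K(\bome) \frac{N}{L}.
\]
This holds for all $\bgam$ and $\brho$, and $N/L = \phi(L(N))$. \qed

\begin{remark}
\label{jumps}
For the bound $4^k K(\bome) N / L$, it is enough that $L \ge 1$ and
$L \phi(L) \le N$. If \eqref{def L} has no solution, then we still have
$D_\bome(\Lambda; N) \le 4^k K(\bome) N / L(N)$ upon defining $L(N)$ to be the
supremum of such $L$.
\end{remark}

\section{Concluding remarks}
\label{RemarksSection}

\subsection{Two derivatives suffice}

Apply Lemma \ref{packing} with $t_i \rho_i$ in place of $\rho_i$, and
integrate over $(t_1, \ldots, t_k) \in (0,1]^k$ using the identity
\[
\int_0^1 \frac{t \, \rd t}{(1 + tu)^3} = \frac1{2(1+u)^2} \qquad (u \ge 0).
\]
The outcome is
\[
\sum_{\bzero \ne \bx \in \Gamma} \, \prod_{i \le k}
\frac{\rho_i}{(1 + \rho_i |x_i|)^2} \le \frac{8^k}{L}.
\]
Theorems \ref{thm main} and \ref{thm lattice} therefore hold for compactly
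supported $C^2$ weights, with $8^k$ in place of $4^k$ and with exponent $2$ in
\eqref{def K}. This is the smoothness assumed in the lower bounds of
\cite{CT2024}.

\subsection{The packing loses only a constant}

Let $\bome \in \cG_{k,3}$, let $\Lambda$ have covolume one, and let $N > 0$.
Denote by $Z$ the least height of a non-zero point of the lattice
\eqref{def Gamma}, and suppose that $Z > 1$. Then
\[
\sup_{0 < M \le N} D_\bome(\Lambda; M) \asymp \frac{N}{Z},
\]
with implied constants depending only on $\bome$.

To see this, note that \eqref{transform} remains true for test boxes of length
$M$ if we put $\rho_k = M/N$. Letting $L$ increase to $Z$ in Lemma
\ref{packing} gives the upper bound. For the lower bound, we borrow the
positivity argument of \cite[\S 4]{CT2024}. Fix $c \in (0,1/2)$ such that
every $\widehat \omega_i$ is at least $c$ on $[-c,c]$. Take $\bx \in \Gamma$
of height $Z$, and choose
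\[
\bgam = \bzero, \qquad
\rho_i = \frac{c}{\max\{1, |x_i|\}} \quad (i \le k), \qquad
M = \rho_k N.
\]
Then $\widehat g \ge 0$, and the term of the Poisson sum corresponding to
$\bx$ is at least $c^{2k} N / Z$.

\end{document}
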